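\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\newcommand{\Mct}{M_g^{\mathrm{ct}}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\begin{document}

\title{Complete families of curves without elliptic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over $\overline{\mathbb F}_p$ every smooth curve of genus $g\ge 3$ and $p$-rank zero belongs to a complete $(g-3)$-dimensional family of stable curves that misses the boundary divisors $\Delta_0$ and $\Delta_1$.
\end{abstract}

\maketitle

\section{Results}

Let $k$ be an algebraic closure of $\mathbb F_p$ and let $g\ge 3$. We write $\Mb_g$ for the moduli space of stable curves of genus $g$ over $k$, $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$ for its boundary divisors, and $\Mct=\Mb_g-\Delta_0$ for the locus of curves of compact type. A \emph{leaf} of a curve of compact type is an irreducible component $T$ that meets the rest of the curve in exactly one point $y$. If $T$ has genus $h$, then $(T,y)$ is a point of $M_{h,1}$. A curve of compact type lies in $\Delta_1$ precisely when it has a leaf of genus one, that is, an elliptic tail. The main theorem reads:

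\begin{theorem}\label{main}
Let $C$ be a smooth curve over $k$ of genus $g$ and $p$-rank zero. There is a complete subvariety $X\subset\Mct$ of dimension $g-3$ that passes through $[C]$ and is disjoint from $\Delta_1$. Moreover, for every $h$ the leaves of genus $h$ of the members of $X$ form a subset of $M_{h,1}$ of dimension at most $h-2$.
\end{theorem}

A complete subvariety of $M_g$ has dimension at most $g-2$. This is due to Diaz \cite{D} in characteristic zero, and it follows in all characteristics from Looijenga's vanishing theorem for the tautological ring \cite{L}. The published constructions only reach a dimension logarithmic in $g$: for $p>2$ the best of them, by Choi \cite{C} after Zaal \cite{Z}, gives dimension $d$ for $g\ge 3\cdot 2^{d-1}$.

Faber and van der Geer \cite{FG} proposed to approach the bound $g-2$ from the $p$-rank zero locus, which is complete, lies in $\Mct$, and has dimension $2g-3$. They cut it down by asking that a Prym variety have $p$-rank zero as well. An argument of Oort shows that curves with an elliptic tail then appear in the closure of the smooth ones \cite[4.3, 4.4]{FG}. The divisor $\Delta_1$ is also the only one whose image in the Satake compactification has codimension two, and so it is what keeps the general surface section from being a complete family of smooth curves. Theorem \ref{main} removes this divisor while retaining a dimension just one below the Diaz--Looijenga bound. I know of no earlier complete subvariety of $\Mct-\Delta_1$ that meets $M_g$ and has more than logarithmic dimension.

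The theorem is a special case of a statement about any complete family of compact type.

\begin{theorem}\label{general}
Let $V\subset\Mct$ be a complete subvariety of dimension $n\ge g$ that contains the class of a smooth curve $C$. Suppose we are given finitely many closed subsets $P\subset M_{h,1}$, for various $h$ with $1\le h<g$. Then $V$ contains a complete subvariety $X$ of dimension $n-g$ through $[C]$ such that, for each given $P\subset M_{h,1}$, the leaves of members of $X$ that lie in $P$ form a set of dimension at most $\dim P-h$.
\end{theorem}

Thus at the price of $g$ dimensions one can avoid any family of genus $h$ leaves that has fewer than $h$ parameters. For instance, when $p$ is odd, the hyperelliptic curves of genus $h$ and $p$-rank zero have at most $h-1$ moduli \cite[2.6]{FG}. So in Theorem \ref{main} we may also require that no leaf be a hyperelliptic curve attached at a Weierstrass point. In the other direction we have an easy bound, which shows that Theorem \ref{main} is within a factor of about $3/2$ of the best possible.

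\begin{proposition}\label{upper}
A complete subvariety of $\Mct-\Delta_1$ has dimension at most $\lfloor 3g/2\rfloor-3$.
\end{proposition}

These results fall short of the question that prompted them. The varieties $X$ may still meet $\Delta_h$ for $h\ge 2$. So we do not decide whether the bound $g-2$ is sharp, and we do not improve any known bound for $M_g$ itself. For $g=5$ we get a complete surface whose general member is smooth and whose singular members all lie in $\Delta_2$.

We obtain $X$ as the locus where a section of the universal Jacobian is torsion of a given order; loci of this kind occur in \cite{L} and \cite{H}. The section is built from a divisor in a multiple of the relative canonical class, which exists by Keel's semiampleness theorem \cite{K}. Zaal and Choi used that theorem to produce disjoint sections. We use a different feature of it: the part of the divisor lying on a leaf depends on that leaf alone. The equation of $X$ therefore imposes $h$ conditions on each leaf of genus $h$, and Lemmas \ref{generate} and \ref{fibers} make these conditions independent.

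\smallskip
Varieties are irreducible and defined over $k$. A set of negative dimension is empty. We use without comment that a subvariety of a moduli space of stable pointed curves has a finite cover that carries a family of curves inducing the given map.

\section{Proofs}

\begin{para}\label{keel}
Keel proved that in positive characteristic the relative dualizing sheaf $\omega$ of the universal stable curve of genus $g$ is semiample, and that its exceptional locus lies in the boundary \cite[Theorem 0.4]{K}. So some power $\omega^{m}$ defines a morphism
\[
\kappa:\Mb_{g,1}\to\PP^N
\]
with connected fibers that contracts no curve meeting $M_{g,1}$. For a stable curve $C'$ of genus $g$, let $\kappa_{C'}$ be the composite $C'\to\Mb_{g,1}\to\PP^N$. It is finite, because it pulls $\OO(1)$ back to $\omega_{C'}^{m}$. Let $C$ be as in Theorem \ref{general} and put $\Gamma=\kappa_C(C)$. We need three properties.

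(i) \emph{If $C'$ is not isomorphic to $C$, then $\kappa_{C'}(C')$ is disjoint from $\Gamma$.} Indeed, a point of $M_{g,1}$ is alone in its fiber under $\kappa$.

(ii) \emph{The nodes of all stable curves map into one finite set, disjoint from $\Gamma$.} A node corresponds to a point of $\Mb_{g,1}$ at which the marked point lies on a rational component with three special points. Such points fill up finitely many closed strata, and $\omega$ has degree zero on every curve in them.

(iii) \emph{If $(T,y)$ is a leaf of $C'$, then the restriction of $\kappa_{C'}$ to $T$ depends only on $(T,y)$.} Let $h$ be the genus of $T$, and consider the clutching map
\[
\Mb_{h,2}\times\Mb_{g-h,1}\to\Mb_{g,1},
\]
with the surviving marked point on the first factor. The pull-back of $\omega$ comes from the first factor. As the second factor is complete and connected, $\kappa$ is constant along it.

We denote the restriction in (iii) by $\kappa_T$. It is defined for every $(T,y)\in M_{h,1}$ with $1\le h<g$, and it varies algebraically in families. By (i) its image is disjoint from $\Gamma$.
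\end{para}

\begin{para}\label{forms}
Choose $\nu_0>0$ such that the ideal sheaf of $\Gamma$ is generated by forms of degree $\nu_0$, and put $\nu=\nu_0+3g$ and $e=m\nu$. Let $I$ be the space of forms of degree $\nu$ vanishing on $\Gamma$. Choose a form $F_0$ of degree $\nu$ that is not in $I$, and consider the affine space
\[
A=F_0+I.
\]
All $F\in A$ cut out the same divisor on $C$.

Call $F\in A$ \emph{admissible} if it vanishes at no node, and on no component, of any member of $V$. We claim that a general $F\in A$ is admissible. For the nodes this follows from (ii), since $I$ has no base points outside $\Gamma$.

For the components, let $Y\subset\PP^N$ be an irreducible curve disjoint from $\Gamma$. Take a form of degree $\nu_0$ that vanishes on $\Gamma$ but not on $Y$, and multiply it by all forms of degree $3g$. This shows that $I$ restricts to a space of dimension $>3g$ on $Y$. So the $F\in A$ that vanish on $Y$ have codimension $>3g$. By (i) this applies to the components of every member of $V$ other than $C$, and $\dim V\le 3g-3$. The claim follows.

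An admissible $F$ cuts out a divisor of degree $r=e(2g-2)$ on the nonsingular part of each member of $V$. By (iii), the part of this divisor on a leaf $T$ of genus $h$ is the divisor of $\kappa_T^*F$, which has degree $e(2h-1)$.
\end{para}

We say that a morphism from a variety to an abelian variety is \emph{generating} if its image lies in no translate of a proper abelian subvariety.

Let $(T,y)$ be a smooth pointed curve of genus $h\ge1$, and let $\alpha:T\to\PP^N$ be a nonconstant morphism whose image misses $\Gamma$. Put $d=\deg\alpha^*\OO(\nu)$. Let $A_T\subset A$ be the open set where $\alpha^*F\ne0$, and set
\[
\tilde A_T=\{(F,w_1,\dots,w_d)\in A_T\times T^d:\ \operatorname{div}(\alpha^*F)=w_1+\dots+w_d\}.
\]
The projection $\tilde A_T\to A_T$ is a base change of $T^d\to\operatorname{Sym}^dT$, so it is finite and flat. Hence every irreducible component of $\tilde A_T$ maps onto $A_T$.

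\begin{lemma}\label{generate}
If $b_1,\dots,b_d$ are distinct powers of $2$, then the morphism
\[
f:\tilde A_T\to J(T),\qquad f(F,w_1,\dots,w_d)=\sum_i b_i(w_i-y),
\]
is generating on every irreducible component of $\tilde A_T$.
\end{lemma}

\begin{proof}
Let $S$ be a component. Pick $F\in A_T$, and pick $G\in I$ that vanishes at no zero of $\alpha^*F$. Then $\phi=\alpha^*F/\alpha^*G$ is a morphism $T\to\PP^1$ of degree $d$, and the line $\{F+tG\}$ lies in $A_T$. Choose an irreducible curve in $S$ that maps onto this line, and let $B$ be its smooth projective model. The coordinates $w_i$ extend to morphisms $B\to T$ with $\phi\circ w_i=-t$. In particular they all have the same positive degree.

Let $u:J(T)\to Q$ be a surjection onto a nonzero abelian variety, and let $L$ be an ample line bundle on $Q$. For a morphism $\beta:B\to Q$ put $\|\beta\|^2=\deg\beta^*L$. By the theorem of the cube, this is a quadratic form on the group of such morphisms. It is nonnegative and vanishes precisely on the constant morphisms, so $\|\cdot\|$ is a seminorm.

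The morphisms $u(w_i-y)$ all have the same norm $\rho>0$, because the $w_i$ have the same degree and $T$ generates $J(T)$. Say $b_1$ is the largest of the $b_i$. Then $b_1>b_2+\dots+b_d$, and so
\[
\|u\circ f\|\ \ge\ (b_1-b_2-\dots-b_d)\rho\ >\ 0 .
\]
Thus $u\circ f$ is not constant on $S$.
\end{proof}

A generating morphism can have large fibers. This defect disappears when enough of them are added.

\begin{lemma}\label{fibers}
Let $J$ be an abelian variety of dimension $h$, and let $f_j:S_j\to J$, for $j=1,\dots,M$, be generating morphisms. If $M\ge 2h$, then every fiber of
\[
f_1+\dots+f_M:S_1\times\dots\times S_M\to J
\]
has codimension at least $h$.
\end{lemma}

\begin{proof}
We first show that a sum of at least $h$ of the $f_j$ is dominant. Let $Y\subsetneq J$ be a closed subvariety, and suppose that $Y+f_j(S_j)$ has the same dimension as $Y$. Then $Y+f_j(s)$ does not depend on $s$. So $f_j(S_j)$ lies in a translate of the identity component of the stabilizer of $Y$, which is a proper abelian subvariety. This is excluded. Hence each new summand raises the dimension of the image until that image is dense.

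Now suppose that $Z$ is an irreducible component of the fiber over $a\in J$, of codimension $c<h$. Let $Z_j$ be the closure of the projection of $Z$ to the first $j$ factors, with $Z_0$ a point. Call $j$ \emph{free} if $Z_j=Z_{j-1}\times S_j$. The codimension of $Z_j$ goes up at every index that is not free, so there are at least $M-c>h$ free indices. By induction on $j$, $Z$ dominates the product $S'$ of the free factors.

Write the full product as $S'\times S''$ and the sum as $f'+f''$. The morphism $f'$ is dominant by the first paragraph. Since $f''=a-f'$ on $Z$, the morphism $f''$ is dominant too. The fiber of $Z$ over a general $s\in S'$ lies in the fiber of $f''$ over $a-f'(s)$. The latter is a general point of $J$, so this fiber has codimension $h$ in $S''$. Hence $c\ge h$, a contradiction.
\end{proof}

\begin{para}\label{AJ}
For a point $w$ on a smooth curve of genus $g$, let $\xi(w)$ be the class of $(2g-2)w-K$ in the Jacobian. We recall how $\xi$ extends to curves of compact type (see \cite{H}).

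On the universal curve over the stack of pointed curves $(C',w)$ of compact type, let $D_h$ be the divisor swept out by the subcurves of genus $h$ that are cut off by a node and do not contain $w$. The line bundle
\[
\omega^{-1}\Big((2g-2)w-\sum_h(2h-1)D_h\Big)
\]
has degree zero on every component of every fiber. So it defines a section $\xi$ of the universal Jacobian, which is an abelian scheme of relative dimension $g$.

If $(T,y)$ is a leaf of $C'$ of genus $h$, then $J(T)$ is a direct factor of $J(C')$. Put $\xi_T=(2h-2)y-K_T\in J(T)$. Restricting the line bundle to $T$, we find that the component of $\xi(w)$ in $J(T)$ is
\[
\xi_T\quad\text{if } w\notin T,\qquad\qquad \xi_T+(2g-2)(w-y)\quad\text{if } w\in T .
\]

Put $M=2g$, and let $F_1,\dots,F_M\in A$ be admissible. A \emph{labeling} of a member $C'$ of $V$ is a choice, for each $j$, of an ordering $w_{j,1},\dots,w_{j,r}$ of the divisor that $F_j$ cuts out on $C'$. To a labeled curve we assign the point
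\[
\sigma=\sum_{j=1}^M\sum_{i=1}^r2^i\,\xi(w_{j,i})\in J(C').
\]
Let $(T,y)$ be a leaf of genus $h$, and let $I_j$ be the set of indices $i$ with $w_{j,i}\in T$. It has $e(2h-1)$ elements. The component of $\sigma$ in $J(T)$ is
\begin{equation}\label{leaf}
\sigma_T=M(2^{r+1}-2)\,\xi_T+(2g-2)\sum_{j=1}^M\sum_{i\in I_j}2^i(w_{j,i}-y).\tag{$*$}
\end{equation}
This expression involves only the leaf, the forms $F_j$, the sets $I_j$, and an ordering of the divisor of each $\kappa_T^*F_j$.

All members of $A$ cut out the same divisor on $C$. We order it once and for all, and use this ordering for every $j$. The resulting point $\sigma\in J(C)$ does not depend on $F_1,\dots,F_M$. It is defined over a finite field, so it has finite order. We denote this order by $q$.
\end{para}

\begin{proof}[Proof of Theorem \ref{general}]
We first choose the forms. Let $P\subset M_{h,1}$ be one of the given closed sets. Treating its components separately and passing to a finite cover, we may assume that $P$ is irreducible and carries a family of pointed curves.

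Fix subsets $I_1,\dots,I_M$ of $\{1,\dots,r\}$, each with $e(2h-1)$ elements. Let $Z$ be the scheme whose points consist of a point $(T,y)$ of $P$ and a point of $(\tilde A_T)^M$, formed with $\alpha=\kappa_T$, such that $q\sigma_T=0$. Here the coordinates on the $j$th factor are indexed by $I_j$, and $\sigma_T$ is defined by \eqref{leaf}.

Multiplication by $q(2g-2)$ on $J(T)$ is finite. So for fixed $(T,y)$, the equation $q\sigma_T=0$ confines the double sum in \eqref{leaf} to a finite set. By Lemma \ref{generate}, each of its $M$ inner sums is generating on every component of $\tilde A_T$. Since $M\ge 2h$, Lemma \ref{fibers} shows that the fiber of $Z$ over $(T,y)$ has dimension at most $M\dim A-h$. Hence
\[
\dim Z\le\dim P+M\dim A-h,
\]
and the fiber of $Z$ over a general point of $A^M$ has dimension at most $\dim P-h$.

The same argument applies to the smooth members $C'\not\cong C$ of $V$, with $T=C'$, $\alpha=\kappa_{C'}$ and $h=g$. Indeed, $\kappa_{C'}(C')$ misses $\Gamma$ by (\ref{keel})(i), and for any $y\in C'$ the point $\sigma$ differs from $(2g-2)\sum_{j,i}2^i(w_{j,i}-y)$ by a constant depending only on $(C',y)$.

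There are only finitely many choices of $P$ and of the $I_j$. We can therefore pick admissible forms $F_1,\dots,F_M$ with the following two properties.
\begin{enumerate}
\item[(a)] For each given $P\subset M_{h,1}$, the points of $P$ that occur as a leaf of a labeled member of $V$ with $q\sigma=0$ form a set of dimension at most $\dim P-h$.
\item[(b)] The smooth members of $V$ other than $C$ that have a labeling with $q\sigma=0$ form a set of dimension at most $n-g$.
\end{enumerate}

Let $S_0\to V$ be a finite cover carrying a family of stable curves. Each $F_j$ defines a relative divisor on this family. By admissibility it is finite and flat over $S_0$ and lies in the smooth locus. The scheme $S$ of labelings is thus finite and flat over $S_0$. In particular it is complete and of pure dimension $n$.

Over $S$ we have the section $q\sigma$ of an abelian scheme of relative dimension $g$. Its zero locus is closed and is locally given by $g$ equations, so each of its components has dimension at least $n-g$. By the choice of $q$, it contains a point above $[C]$.

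Let $X\subset V$ be the image of a component through that point. Then $X$ is complete, passes through $[C]$, and has dimension at least $n-g$. As $X$ meets $M_g$, property (b) gives $\dim X=n-g$. Property (a) is the assertion about the leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[2.3]{FG}, for $h\ge 2$ the $p$-rank zero locus in $\Mb_h$ has pure dimension $2h-3$. It is closed, and it misses $\Delta_0$ because a curve in $\Delta_0$ has a torus in its Jacobian.

Let $V$ be a component through $[C]$ of this locus for $h=g$. Then $V$ is a complete subvariety of $\Mct$ of dimension $2g-3\ge g$. For $1\le h<g$ let $P_h\subset M_{h,1}$ be the $p$-rank zero locus. It has dimension at most $2h-2$; for $h=1$ this is the finiteness of the set of supersingular elliptic curves. Every leaf of genus $h$ of a member of $V$ lies in $P_h$.

Theorem \ref{general} now yields a complete subvariety $X$ of dimension $g-3$ through $[C]$ whose leaves of genus $h$ form a set of dimension at most $h-2$. For $h=1$ this set is empty, so $X$ misses $\Delta_1$.
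\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $X$ be such a subvariety. Choose a member of $X$ with the largest possible number $E$ of nodes. If $E=0$, then $\dim X\le g-2$ by \cite{D,L}, and we are done.

Suppose $E>0$. The members of $X$ with the same dual graph as the chosen one form a closed subset $Y$ of $X$, by the maximality of $E$. On the moduli stack the corresponding stratum is locally given by $E$ equations, so $\dim Y\ge\dim X-E$.

The stratum has a finite cover $\prod_vM_{g_v,n_v}$, where $v$ runs over the vertices of the graph and all $n_v\ge1$. A factor with $g_v\le1$ is affine. A complete subvariety of a factor with $g_v\ge2$ maps finitely to $M_{g_v,1}$, so it has dimension at most $g_v-1$ by \cite{D,L}. Let $v_0$ be the number of vertices of genus zero and $v_+$ the number of remaining vertices. Then $\dim Y\le g-v_+$ and $E=v_0+v_+-1$. Hence
\[
\dim X\le g-1+v_0 .
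\]
Every leaf has genus at least two, so there are at most $\lfloor g/2\rfloor$ leaves. The vertices of genus zero have valence at least three, and a tree with $\ell\ge2$ leaves has at most $\ell-2$ such vertices. So $v_0\le\lfloor g/2\rfloor-2$, which gives the bound.
\end{proof}

\end{document}
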